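\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\def\A{\mathcal{A}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The spectral action matrix model to all loop orders and as a probability measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the spectral action $\tr f(D+A)$ of a finitely summable spectral triple by integrating over hermitian $N\times N$ matrices $A$, and we remove the cutoff $N$. For power-like $f$ the model is renormalizable to all loop orders in every dimension $d$. Apart from an explicit one-loop subtraction, each order requires finitely many products of the traces $\tr (D+A)^a$. Products are unavoidable, since single-trace counterterms fail at two loops. If $f''$ grows at least like $|x|^{q-2}$ with $q>d+1$, we construct the path integral as a non-Gaussian probability measure for every $\hbar>0$, along a sequence of cutoffs. For $q>5d$ the counterterms are explicit, the full sequence converges, and the limit is a random spectral triple.
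\end{abstract}
\maketitle

\section{Introduction}

The dynamics of a spectral triple is governed by the spectral action $\tr f(D+A)$ of Chamseddine and Connes \cite{CC97}. Its Taylor coefficients in $A$ were identified in \cite{Sui11} as divided differences of $f'$ on the spectrum of $D$, and that paper ends with the proposal to build a quantum theory on this expansion. Van Nuland and van Suijlekom \cite{NS22} made the proposal precise by integrating over hermitian $N\times N$ matrices $A$. They proved renormalizability at one loop, in the generalized sense of \cite{GW96}. Hekkelman, van Nuland and Reimann \cite{HNR25} then found that the degree of divergence grows with the number of loops, and left renormalization at higher orders as an open question.

We study the limit $N\to\infty$ of
$$
d\mu_N=\frac1{Z_N}\exp\Big(-\frac1\hbar\tr\big(f(D_N+A)-f(D_N)-f'(D_N)A\big)-K_N(D_N+A)\Big)\,dA,
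$$
where $D_N$ is the truncation of $D$ and the counterterm $K_N$ is a spectral invariant. Writing $d$ for the dimension of the spectral triple, our results are the following.
\begin{enumerate}
\item For power-like $f$, including the cutoff functions of \cite{HNR25}, the model is renormalizable to all orders (Theorem \ref{thm:pert}). The $L$-loop counterterm is a polynomial in the traces $\tr(D_N+A)^a$ whose degree is bounded independently of $N$. One explicit further subtraction is made at one loop.
\item Counterterms of the form $\tr g(D_N+A)$, which suffice at one loop, cannot renormalize the correlation functions at two loops (Theorem \ref{thm:nogo}).
\item If $f''(x)\geq c|x|^{q-2}$ for large $|x|$, with $q>d+1$, then for every $\hbar>0$ there are single-trace counterterms of degree at most $d$ for which the $\mu_N$ are tight. All limit points are non-Gaussian (Theorem \ref{thm:tight}). This covers quartic actions in dimension two and sextic actions in dimension four.
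\item If $q>5d$, the counterterms are explicit and $\mu_N$ converges to a measure on Hilbert--Schmidt operators. Almost every $D+A$ then defines a spectral triple (Theorem \ref{thm:conv}).
\end{enumerate}
No assumption is made on multiplicities or on the spacing of eigenvalues.

At finite $N$ the model is the generalized Kontsevich model \cite{KMMMZ92}, whose Feynman graphs obey topological recursion \cite{BCEG21}. For cubic $f$ it was renormalized genus by genus, in dimensions up to six, by Grosse and Steinacker \cite{GS}. A different matrix theory, that of Grosse and Wulkenhaar, was constructed in two dimensions in \cite{Wan18,SWW25}. We borrow Harish-Chandra's integral formula \cite{HC57,IZ80}, the idea of integrating out rows and columns \cite{BZ92}, Polchinski's treatment of relevant and irrelevant couplings \cite{Pol84}, and the link between external sources and multiple orthogonal polynomials \cite{BK04}. The new step behind the third result is to fix the counterterms by the zeros of the average characteristic polynomial, and to locate these zeros by a comparison of exponential sums.

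Section \ref{sect:model} sets up the model and integrates out its off-diagonal blocks. Section \ref{sect:pert} treats perturbation theory and Section \ref{sect:measure} the non-perturbative construction. We close with the questions that remain, and an appendix derives the form of Harish-Chandra's formula that we use.

\section{Matrix fluctuations of spectral triples}
\label{sect:model}

Let $(\A,\H,D)$ be a finitely summable spectral triple with $\dim\H=\infty$. Choose an orthonormal eigenbasis $\{\psi_k\}$ of $D$, with eigenvalues $|\lambda_1|\leq|\lambda_2|\leq\cdots$, and a number $d\geq1$ such that
\begin{equation}
\label{eq:count}
\#\{k:|\lambda_k|\leq R\}\leq CR^d\qquad(R\geq1).
\end{equation}
For a compact spin manifold one can take its dimension. We put $m=\lfloor d\rfloor$. The letters $c,C$ denote positive constants that never depend on $N$.

\subsection{The matrix model}
Let $H_N$ be the space of hermitian matrices on the span of $\psi_1,\ldots,\psi_N$. For a real function $f$ we write $E=f'(D)$ and $e_k=f'(\lambda_k)$. The truncations to $H_N$ are $D_N$ and $E_N$, and $X=D_N+A$. The action is
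$$
S_N[A]=\tr\big(f(X)-f(D_N)-E_NA\big).
$$
The linear term is removed so that $A=0$ is stationary. By \cite{Sui11}, for smooth $f$ the Taylor series of $S_N$ is
\begin{equation}
\label{eq:taylor}
\sum_{n\geq2}\frac1n\sum_{i_1,\ldots,i_n\leq N}A_{i_1i_2}\cdots A_{i_ni_1}\,f'[\lambda_{i_1},\ldots,\lambda_{i_n}].
\end{equation}
A \emph{counterterm} is a function $K_N(X)$ invariant under unitary conjugation, and $d\mu_N=Z_N^{-1}e^{-S_N/\hbar-K_N}dA$. In this section we suppose that the density decays faster than exponentially. It equals an invariant function of $X$ times $e^{\tr E_NX/\hbar}$, and this gives the following Ward identities.

\begin{lma}
\label{lma:ward}
For distinct $j,k,l\leq N$,
\begin{align}
(e_k-e_l)\int|A_{kl}|^2d\mu_N&=\hbar\int(X_{kk}-X_{ll})\,d\mu_N,\label{eq:ward1}\\
(e_k-e_l)\int A_{kl}A_{lj}A_{jk}\,d\mu_N&=\hbar\int\big(|A_{jk}|^2-|A_{jl}|^2\big)d\mu_N.\label{eq:ward2}
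\end{align}
\end{lma}
\begin{proof}
Let $\partial_Y$ be the derivative along $X\mapsto[Y,X]$. For polynomial $G$ and anti-hermitian $Y$, invariance of $dX$ gives $\int(\hbar\,\partial_YG+G\tr E_N[Y,X])\,d\mu_N=0$. By linearity this holds for all $Y$. Take for $Y$ the matrix unit in position $(l,k)$, and $G=X_{lk}$ or $G=X_{lj}X_{jk}$.
\end{proof}

\subsection{Integration of off-diagonal blocks}
For matrices $Y,X$ with eigenvalues $y_i,x_j$, let $\Res(Y,X)=\prod_{i,j}(x_j-y_i)$. The next identity is proved in the appendix.

\begin{prop}
\label{prop:descent}
Let $\Phi$ be a continuous invariant function on $H_n$ that decays faster than exponentially. Let $M=M_0\oplus\cdots\oplus M_B\in H_n$ and $z\in\C$. Then
\begin{multline*}
\prod_{b<b'}\Res(zM_b,zM_{b'})\int_{H_n}\Phi(X)e^{z\tr MX}dX\\
=\kappa\int\Phi(X_0\oplus\cdots\oplus X_B)\prod_{b<b'}\Res(X_b,X_{b'})\prod_be^{z\tr M_bX_b}dX_b,
\end{multline*}
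where $\kappa>0$ depends only on the sizes of the blocks.
\end{prop}

Split $\{1,\ldots,N\}$ into blocks $[0],\ldots,[B]$ of sizes $n_b$, such that $e_k\neq e_l$ whenever $k$ and $l$ lie in different blocks. A subscript $[b]$ denotes restriction to a block, and $[<b]$ restriction to the union of the earlier ones. Let $\langle\cdot\rangle$ be the expectation over block-diagonal $A$ whose blocks are \emph{independent}, with laws proportional to $e^{-S_{[b]}/\hbar}dA_{[b]}$. Define
$$
I_N=e^{K_N(D_N)-K_N(X)}\prod_{b<b'}\frac{\Res(X_{[b]},X_{[b']})}{\Res(D_{[b]},D_{[b']})}.
$$
Applying Proposition \ref{prop:descent} to $M=E_N+J$ and to $M=E_N$, with $z=1/\hbar$, we obtain the following.

\begin{corl}
\label{corl:blocks}
For small block-diagonal $J$,
\begin{equation}
\label{eq:blocks}
\int e^{\tr JA/\hbar}d\mu_N=Q_N(J)\,\frac{\langle I_Ne^{\tr JA/\hbar}\rangle}{\langle I_N\rangle},
\end{equation}
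where $Q_N(J)=\prod_{b<b'}\Res(E_{[b]},E_{[b']})/\Res((E+J)_{[b]},(E+J)_{[b']})$. If $J$ is supported in the block $[b]$, then
$$
Q_N(J)=\prod_{l\leq N,\ l\notin[b]}\det\big(1-(e_l-E_{[b]})^{-1}J\big)^{-1}.
$$
Moreover $\langle I_N\rangle>0$ if $f'[\lambda_k,\lambda_l]>0$ for all $k,l$ in different blocks.
\end{corl}

\subsection{Spectral shells}
We will usually cut the spectrum at places where it is sparse.

\begin{lma}
\label{lma:shells}
For $\rho\geq2$ there are radii $R_b\in[2^b\rho,\frac32 2^b\rho]$, $b\geq0$, such that
$$
\min_l\big||\lambda_l|-R_b\big|\geq cR_b^{1-d},\qquad
\sum_{|\lambda_l|\leq3R_b}\big||\lambda_l|-R_b\big|^{-1}\leq CR_b^{d-1}\log R_b,
$$
with constants independent of $b$ and $\rho$.
\end{lma}
\begin{proof}
Let $\nu$ be the counting measure of the numbers $|\lambda_l|\leq5\cdot2^b\rho$. Its mass is at most $C(2^b\rho)^d$. By the weak type $(1,1)$ bound for the maximal function of $\nu$, the given interval contains a point $R_b$ with $\nu([R_b-t,R_b+t])\leq CR_b^{d-1}t$ for all $t>0$. The first claim follows because $\nu$ is integer-valued, and the second by summing over dyadic values of $t$.
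\end{proof}

The \emph{shells} are the blocks $[0]=\{l\leq N:|\lambda_l|<R_0\}$ and $[b]=\{l\leq N:R_{b-1}<|\lambda_l|<R_b\}$. They satisfy $n_b\leq CR_b^d$. Each shell is independent of $N$ once $N$ is large, and only the last one is affected by the cutoff.

\section{Perturbative renormalization}
\label{sect:pert}

In this section $\hbar$ is a formal parameter, $f$ is smooth, and $f'[\lambda_k,\lambda_l]\neq0$ for all $k,l$. Integrals are defined by Wick's theorem, with propagator $\hbar/f'[\lambda_k,\lambda_l]$ and vertices given by \eqref{eq:taylor} and by $K_N=\sum_{L\geq1}\hbar^{L-1}K_{L,N}$. The connected correlation functions are generated by
$$
W_N(J)=\hbar\log\int e^{\tr JA/\hbar}d\mu_N=\sum_{L\geq0}\hbar^LW_{L,N}(J).
$$
Here the $L$-loop term $W_{L,N}$ is a formal power series in $J$.

Formula \eqref{eq:blocks} remains true for formal integrals. To see this, choose a neighbourhood $O$ of the spectrum of $D_N$ such that $f'[x,y]\neq0$ on $O\times O$. Let $\chi\in C_c^\infty(O)$ equal $1$ near that spectrum. Apply Proposition \ref{prop:descent} with imaginary $z=1/\hbar$ to $\Phi=\det\chi(X)\,a(X)\,e^{-\tr f(X)/\hbar}$, where $a$ is a smooth invariant amplitude. For small $J$, both integrals have the single critical point $X=(f'|_O)^{-1}(E_N+J)$, which is non-degenerate. Their stationary phase expansions are the Wick expansions, and comparing them gives \eqref{eq:blocks}.

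\begin{ass}
\label{ass:pert}
Every derivative of $f$ is polynomially bounded, and there is a $p$ such that $|f'[\lambda_k,\lambda_l]|\geq c(1+|\lambda_k|+|\lambda_l|)^{-p}$ for all $k,l$.
\end{ass}

\begin{ex}
The assumption holds for polynomials with $f''>0$. It also holds in the setting of \cite{HNR25}, where $f$ is even, $f^{(n)}(x)\asymp(-1)^nx^{-s-n}$ as $x\to\infty$ for some $s>0$, and $f'[\lambda_k,\lambda_l]\neq0$. For two large eigenvalues of equal sign, use the mean value theorem. For opposite signs, $e_k$ and $e_l$ have opposite signs. For fixed $k$, use $|e_l|\asymp|\lambda_l|^{-s-1}\to0$. Modes with $e_k=0$ are allowed.
\end{ex}

\subsection{Effective interactions}
Fix shells with $\rho=2$. Let $\P_R$ be the Banach algebra of series $U=\sum_\alpha c_\alpha t^\alpha$ in commuting variables $t_1,t_2,\ldots$, with norm
$$
\|U\|_R=\sum_\alpha|c_\alpha|R^{|\alpha|},\qquad|\alpha|=\sum_aa\,\alpha_a .
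$$
We call $|\alpha|$ the \emph{weight} and $\sum_a\alpha_a$ the \emph{degree} of $t^\alpha$. For a matrix $Y$ on a union of shells, put $t_a(Y)=\tr(Y^a-D^a)$, the trace being over those shells. These variables are additive under direct sums. An element of $\P_{R_b}$ of finite degree thus defines a holomorphic function of $Y$ near $D_{[\leq b]}$. Convergence in norm, at bounded degree, implies convergence of its Taylor coefficients.

\begin{lma}
\label{lma:step}
Suppose Assumption \ref{ass:pert} holds. Let $b\geq1$ and $U=\sum_{L\geq1}\hbar^{L-1}U_L$, where $U_L\in\P_{R_b}$ has degree at most $L$. There are $F_L\in\P_{R_{b-1}}$ of degree at most $L$ such that, for $Y$ near $D_{[<b]}$, integration over the shell $[b]$ gives
$$
\Big\langle\frac{\Res(Y,X_{[b]})}{\Res(D_{[<b]},D_{[b]})}\,e^{-U(Y\oplus X_{[b]})}\Big\rangle=\exp\Big(-\sum_{L\geq1}\hbar^{L-1}(U_L+F_L)(Y)\Big).
$$
The term $F_L$ depends only on $U_1,\ldots,U_{L-1}$, and does so continuously. Moreover
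$$
\|F_L\|_{R_{b-1}}\leq C_LR_b^{p_L}\Big(1+\sum_{L'<L}\|U_{L'}\|_{R_b}\Big)^L,
$$
where $C_L$ and $p_L$ are independent of $b$ and $N$.
\end{lma}
\begin{proof}
Let $2\gamma$ be the distance from $\{R_{b-1},R_b\}$ to the spectrum of $|D|$, so that $\gamma\geq cR_b^{1-d}$. Consider $X=D_{[b]}+A$ for complex $A$ with $\|A\|\leq\gamma$. Then $\|X\|\leq R_b$ and $\|X^{-1}\|\leq(R_{b-1}+\gamma)^{-1}$. The integrand is $\exp(-\sum\hbar^{L-1}G_L(A))$, where $G_L(A)=U_L(t+t(X))$ for $L\geq2$ and
$$
G_1(A)=U_1(t+t(X))+\sum_{a\geq1}\frac{t_a}a\tr X^{-a}-\sum_{i\in[<b]}\log\det\big(1+(D_{[b]}-\lambda_i)^{-1}A\big).
$$
Since $|t_a(X)|\leq2n_bR_b^a$, we have $\|U_L(t+t(X))\|_{R_{b-1}}\leq(1+2n_b)^L\|U_L\|_{R_b}$. The two sums in $G_1$ have norms at most $n_bR_{b-1}/\gamma$ and $CR_b^{2d}$. So each $G_L$ is holomorphic in $A$ with values in $\P_{R_{b-1}}$. By Cauchy's estimates, each of its Taylor coefficients at $A=0$ is bounded by a power of $R_b$ times a constant multiple of $1+\|U_L\|_{R_b}$.

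The logarithm of the expectation is a sum of connected graphs. Such a graph has $k\geq1$ vertices $G_{L_1},\ldots,G_{L_k}$ and some vertices of valence at least three from \eqref{eq:taylor}. If it has $\ell$ independent cycles, it is of order $\hbar^{L-1}$ with $L=\ell+L_1+\cdots+L_k$. There are finitely many graphs for each $L$, and their degree in $t$ is at most $L$. The only one containing $G_L$ is the isolated vertex $G_L(0)$, because any other tree would have a leaf coming from \eqref{eq:taylor}. We have $G_L(0)=U_L$ for $L\geq2$, and $G_1(0)=U_1+F_1$ with $F_1=\sum_at_a\tr D_{[b]}^{-a}/a$.

For $L\geq2$ the remaining graphs define $F_L$. Their propagators, their vertices from \eqref{eq:taylor} and the ranges of their index sums are bounded by powers of $R_b$, by Assumption \ref{ass:pert} and \eqref{eq:count}. Since the norm is submultiplicative, the bound and the continuity follow.
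\end{proof}

\subsection{Renormalization to all orders}

\begin{thm}
\label{thm:pert}
Under Assumption \ref{ass:pert} there are integers $m_L$, independent of $N$, and counterterms $K_{L,N}$ that are linear combinations of the products
$$
\tr X^{a_1}\cdots\tr X^{a_k}\qquad(k\leq L,\quad a_1+\cdots+a_k\leq m_L),
$$
with the following property. For each $n$, every coefficient in $\hbar$ and $J\in H_n$ of
\begin{equation}
\label{eq:Wren}
W_N(J)+\hbar\sum_{\substack{l\leq N\\ \lambda_l\notin\{\lambda_1,\ldots,\lambda_n\}}}\log\det\big(1-(e_l-E_n)^{-1}J\big)
\end{equation}
converges as $N\to\infty$. The joint moments of the observables $\tr g(X)$, $g\in C_c^\infty(\R)$, converge order by order as well.
\end{thm}
\begin{proof}
Let $[B]$ be the last shell. Starting from $U^{(B)}=K_N$, Lemma \ref{lma:step} produces interactions $U^{(b-1)}_L=U^{(b)}_L+F^{(b)}_L$ for $1\leq b\leq B$. We choose $K_{L,N}$ by induction on $L$, in such a way that $\|U_L^{(b)}\|_{R_b}$ is bounded by a constant times a power of $R_b$, uniformly in $N$, and $U_L^{(b)}$ converges in $\P_{R_b}$ for each $b$.

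Suppose this has been done below order $L$. Then all $F_L^{(b)}$ are already determined. Each converges as $N\to\infty$, and $\|F_L^{(b)}\|_{R_{b-1}}\leq CR_b^{m_L}$ for some integer $m_L$. Let $\pi$ be the projection onto monomials of weight at most $m_L$, and set
$$
K_{L,N}=-\sum_{b=1}^B\pi F_L^{(b)}.
$$
This is of the required form, and
$$
U_L^{(b)}=\sum_{b<b'\leq B}(1-\pi)F_L^{(b')}-\sum_{1\leq b'\leq b}\pi F_L^{(b')}.
$$
In $\P_{R_b}$, the terms of the first sum have norm at most $C(R_b/R_{b'-1})^{m_L+1}R_{b'}^{m_L}\leq CR_b^{m_L+1}/R_{b'}$. Those of the second have norm at most $C(R_b/R_{b'-1})^{m_L}R_{b'}^{m_L}\leq CR_b^{m_L}$. This gives the polynomial bound. Convergence follows by dominated convergence, which completes the induction.

Now choose $b$ such that the first $b+1$ shells contain $1,\ldots,n$, and merge these shells into one block. Apply \eqref{eq:blocks} and integrate out $[B],\ldots,[b+1]$ in turn. We find that $W_N-\hbar\log Q_N$ is the generating function of the model on $[\leq b]$ with counterterm $U^{(b)}$. This model has fixed size, so its coefficients converge. For large $N$, the difference between $W_N-\hbar\log Q_N$ and \eqref{eq:Wren} is independent of $N$.

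Finally, a product of observables $\tr g(X)$ is an invariant amplitude. On block-diagonal matrices near $D_N$ it depends only on $X_{[\leq b]}$, if $R_b$ exceeds the supports of the functions $g$. The same reduction therefore applies, with $J=0$.
\end{proof}

\begin{rem}
The subtraction in \eqref{eq:Wren} is a single-trace function of the source $E_n+J$ and affects only the one-loop term. It can be omitted if $\sum_{e_l\neq0}|e_l|^{-1}<\infty$. The substance of the theorem lies in the form of the counterterms: for fixed $N$ the entire loop correction is a spectral invariant, and could be subtracted if arbitrary invariants were allowed.
\end{rem}

\subsection{An obstruction at two loops}
The next result does not need Assumption \ref{ass:pert}. Its hypothesis on $f$ holds for $e^{-x^2}$, and for $(1+x^2)^{-s/2}$ with $s>2$.

\begin{thm}
\label{thm:nogo}
Suppose that $f'(x)\to0$ and $0<x^4f''(x)\to0$ as $|x|\to\infty$. There are no smooth functions $g_{1,N},g_{2,N}$ such that, with $K_{L,N}=\tr g_{L,N}(X)$, the connected one- and two-point functions stay bounded at one and two loops as $N\to\infty$. This holds with or without the subtraction in \eqref{eq:Wren}.
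\end{thm}
\begin{proof}
Take the eigenspaces of $D_N$ as blocks. Label them so that $[1]$ and $[2]$ belong to two fixed eigenvalues at which $f'\neq0$. Let $J$ be a multiple of the identity on each of these two blocks and zero elsewhere. Define $y_b$, close to the eigenvalue of $D_{[b]}$, by $(E+J)_{[b]}=f'(y_b)$. Then $y_1,y_2$ are coordinates for $J$. Write $\sum'$ for the sum over $l\leq N$ outside $[1]\cup[2]$.

Absorb the source and the counterterms into the measures on the blocks. By \eqref{eq:blocks}, up to a constant,
$$
\frac{W_N}\hbar=w_1(y_1)+w_2(y_2)+\log Q_N+\log\Big\langle\prod_{b<b'}\Res(X_{[b]},X_{[b']})\Big\rangle,
$$
where $w_b$ is the logarithm of the integral over $[b]$. Put $u_N(y)=g_{1,N}(y)-\sum'\log|\lambda_l-y|$. Up to a constant and to terms independent of $N$,
$$
W_{1,N}=-\sum_{b=1,2}n_b\Big(u_N(y_b)+{\sum}'\log|e_l-f'(y_b)|\Big).
$$
Since $e_l\to0$, the derivatives of the last sum at $J=0$ are $O(N)$. So are those of the subtraction in \eqref{eq:Wren}. Boundedness at one loop therefore forces $u_N'(y_b)$ and $u_N''(y_b)$ to be $O(N)$ for $b=1,2$, at $J=0$.

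For the next order put $Y_b=X_{[b]}-y_b$. To first order in $\hbar$,
$$
\langle\tr Y_b^2\rangle=\frac{\hbar n_b^2}{f''},\qquad
\langle(\tr Y_b)^2\rangle=\frac{\hbar n_b}{f''},\qquad
\langle\tr Y_b\rangle=-\frac{\hbar n_b}{f''}\Big(g_{1,N}'+\frac{n_bf'''}{2f''}\Big),
$$
with all functions evaluated at $y_b$. Let $\alpha_b=\sum_{b'\neq b}n_{b'}/(y_b-y_{b'})$ and $\alpha_b'=\partial\alpha_b/\partial y_b$. Up to order $\hbar$, the only non-constant terms of $\log\prod\Res$ that contribute are $\sum_b(\alpha_b\tr Y_b+\frac12\alpha_b'\tr Y_b^2)$. Hence, up to functions of $y_1$ alone and of $y_2$ alone,
$$
W_{2,N}=\sum_b\frac{n_b}{f''(y_b)}\Big(\frac{\alpha_b^2+n_b\alpha_b'}2-\alpha_b\Big(g_{1,N}'(y_b)+\frac{n_bf'''(y_b)}{2f''(y_b)}\Big)\Big).
$$
Differentiating gives
\begin{align*}
\frac{\partial_{y_1}\partial_{y_2}W_{2,N}}{n_1n_2}={}&{\sum}'\frac1{f''(\lambda_l)(\lambda_l-y_1)^2(\lambda_l-y_2)^2}\\
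&-\partial_{y_1}\partial_{y_2}\Big(\frac{u_N'}{f''}[y_1,y_2]\Big)+O(1).
\end{align*}
At $J=0$ the second term is $O(N)$. The summands of the first tend to $+\infty$, so it grows faster than $N$. Thus a connected two-point function is unbounded at two loops.
\end{proof}

\section{The path integral as a probability measure}
\label{sect:measure}

Now let $\hbar>0$ be a number. For bounded $f$ the integral defining $\mu_N$ diverges already at finite $N$ (cf.\ \cite{BG16}), so $f$ has to grow.

\begin{ass}
\label{ass:growth}
The function $f$ is $C^2$, and $f''(x)\geq c|x|^{q-2}$ for large $|x|$, where $q>d+1$.
\end{ass}

We need neither global convexity nor an upper bound on $f$. Put $\beta(x,\lambda)=f(x)-f(\lambda)-f'(\lambda)(x-\lambda)$. Integrating $f''$, we find an $r$ such that
\begin{align}
f'[x,y]&\geq c(|x|+|y|)^{q-2}&&(|x|+|y|\geq r),\label{eq:H1}\\
\beta(x,\lambda)&\geq c(|x|+|\lambda|)^{q-2}(x-\lambda)^2&&(|\lambda|\geq r).\label{eq:H2}
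\end{align}
After increasing $r$, also $\beta(\lambda,x)\geq0$ for $|\lambda|\geq r$ and all $x$. Indeed, \eqref{eq:H2} covers large $x$, and the growth of $f$ covers bounded $x$. By \eqref{eq:count} and \eqref{eq:H1}, $\sum_{e_l\neq0}|e_l|^{-1}<\infty$.

On any block, let $X$ have eigenvalues $x_i$ and eigenvectors $\varphi_i$. The matrix $p_{ik}=|(\varphi_i,\psi_k)|^2$ is doubly stochastic, and
\begin{equation}
\label{eq:bregman}
S[A]=\sum_{i,k}p_{ik}\,\beta(x_i,\lambda_k),\qquad\|A\|_2^2=\sum_{i,k}p_{ik}(x_i-\lambda_k)^2.
\end{equation}
The counterterms in this section are
\begin{equation}
\label{eq:ct}
K_N(X)=-\sum_{a=1}^m\frac{s_a}a\tr X^a,\qquad s=s(N)\in\R^m.
\end{equation}
Since $m+1<q$, they define probability measures $\mu_N$. We use the Weierstrass factor $\E(z)=(1-z)e^{T(z)}$, where $T(z)=\sum_{a=1}^mz^a/a$. It satisfies
\begin{equation}
\label{eq:weier}
\log|\E(z)|\leq C|z|^{m+1},\qquad\log|\E(z)|\geq-C|z|^{m+1}-1_{|z|>1/2}\log^+\frac1{|1-z|}.
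\end{equation}

\subsection{Average characteristic polynomials}
Let $w>0$ be a continuous weight that decays faster than exponentially. Let $M$ be a multiset of $n$ real numbers, also viewed as a diagonal matrix. Define
$$
Z(M)=\int_{H_n}\det w(X)\,e^{\tr MX}dX,
$$
and let $P_M(x)$ be the average of $\det(x-X)$ for this density. Proposition \ref{prop:descent}, with blocks of sizes $n$ and $1$, reads
\begin{equation}
\label{eq:addone}
Z(M\cup u)\prod_{v\in M}(u-v)=\kappa Z(M)\int_\R P_M(x)w(x)e^{ux}dx.
\end{equation}
Let $\G_M$ be the $n$-dimensional space of real solutions of $\prod_{v\in M}(\partial-v)g=0$. By Rolle's theorem, a non-zero element of $\G_M$ has at most $n-1$ real zeros, counted with multiplicity. The facts in the next lemma are known \cite{BK04,HV12}.

\begin{lma}
\label{lma:mop}
We have $\int P_Mgw\,dx=0$ for all $g\in\G_M$, and $P_M$ has $n$ simple real zeros. For real $u$, the quotient $h=P_{M\cup u}/P_M$ satisfies
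$$
|h(z)/h(i)|^{\pm1}\leq2(1+|z|^2)/|\mathrm{Im}\,z|\qquad(z\notin\R).
$$
\end{lma}
\begin{proof}
The left-hand side of \eqref{eq:addone} vanishes on $M$, with multiplicities, which gives the orthogonality. Let $P\neq0$ be any real polynomial with this orthogonality, and suppose it changes sign only $j<n$ times. Choose $M'\subset M$ of size $j+1$ and a non-zero $g\in\G_{M'}$ vanishing at the sign changes. These are all the zeros of $g$ and they are simple. So $Pg$ has constant sign, a contradiction.

This applies to $P_M$, and to $P_{M\cup u}-tP_M$ for real $t$. The latter has degree $n+1$ and at least $n$ real zeros, so all its zeros are real. Thus $h$ takes no real value in the upper half-plane. As $h(z)\sim z$, both $h$ and $-1/h$ map the upper half-plane into itself, and the bound follows from the Schwarz--Pick lemma.
\end{proof}

The following comparison is in the spirit of total positivity \cite{Kar68}. Fix $\xi_1>\cdots>\xi_{k-1}$. If $M$ has size $k$, there is an element $g_M\in\G_M$ with exactly these zeros, all simple, which is positive to the right of them. It is unique up to a positive factor.

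\begin{lma}
\label{lma:compare}
If $M\geq\widetilde M$ entrywise, then $g_M/g_{\widetilde M}$ is positive and non-decreasing on $\R$.
\end{lma}
\begin{proof}
It suffices to treat $M=M_0\cup u$ and $\widetilde M=M_0\cup\tilde u$ with $u>\tilde u$. For real $t$, the function $g_M-tg_{\widetilde M}$ lies in $\G_{M_0\cup u\cup\tilde u}$. It is non-zero, because otherwise $g_M$ would lie in $\G_{M_0}$ and have too many zeros. Hence it has at most $k$ zeros, of which $k-1$ are shared by $g_M$ and $g_{\widetilde M}$. So the quotient takes the value $t$ at most once, and is strictly monotone.

The suitably normalized $g_M$ depends continuously on $u$, so the direction of monotonicity is the same for all $u>\tilde u$. If $u>\max\widetilde M$, then $g_M\notin\G_{M_0}$ contains $e^{ux}$ with non-zero coefficient. The quotient then tends to $+\infty$ as $x\to+\infty$, so it is increasing.
\end{proof}

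\subsection{Choice of the counterterms}
Fix $\hbar_0$ and let $0<\hbar\leq\hbar_0$. In this subsection and the next, the constants $c,C$ may depend on $\hbar_0$ but not on $\hbar$, unless $\hbar$ is said to be fixed. For a large $\rho\geq2r$, let $\theta_1\geq\cdots\geq\theta_n$ be the eigenvalues of $D_N$ of modulus greater than $\rho$. Take
$$
w(x)=\exp\Big(-\frac{f(x)}\hbar+\sum_{a=1}^m\frac{s_ax^a}a\Big),\qquad M=\{f'(\theta_j)/\hbar:j\leq n\},
$$
and let $\xi_1>\cdots>\xi_n$ be the zeros of $P_M$. We look for a solution of
\begin{equation}
\label{eq:fixed}
s_a=\sum_j\xi_j^{-a}\quad(1\leq a\leq m),\qquad|\xi_j-\theta_j|\leq\tfrac12|\theta_j|\quad(1\leq j\leq n).
\end{equation}
For such a solution the counterterms are exactly the convergence factors of a canonical product:
\begin{equation}
\label{eq:Pi}
P_Mw=P_M(0)\,\Pi\,e^{-f/\hbar},\qquad\Pi(z)=\prod_j\E(z/\xi_j),\qquad\log|\Pi(z)|\leq C|z|^{m+1}.
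\end{equation}
The last bound follows from \eqref{eq:count} and \eqref{eq:weier}, and is uniform in $N$ and $\rho$.

\begin{lma}
\label{lma:apriori}
There is a $\rho$, independent of $N$ and of $\hbar\leq\hbar_0$, such that the inequalities in \eqref{eq:fixed} are strict for every solution.
\end{lma}
\begin{proof}
Suppose equality holds for the index $k$, and put $R=|\theta_k|>\rho$. After reflecting the real line we may assume $\xi_k=\theta_k-R/2$. Set
$$
x_0=\theta_k-R/4,\qquad y=\theta_k-R/8,\qquad v=f'(y)/\hbar,\qquad\phi(x)=vx-f(x)/\hbar.
$$
By \eqref{eq:H1}, $\phi$ increases on $(-\infty,y]$, and $\phi'(x)\geq c(R+|x|)^{q-1}$ for $x\leq x_0$. Hence
\begin{equation}
\label{eq:phi}
\phi(x)\leq\phi(x_0)-c(R+|x|)^q\qquad(x\leq\xi_k).
\end{equation}
For $j\leq k$ we have $f'(\theta_j)/\hbar-v\geq c(R+|\theta_j|)^{q-1}$, again by \eqref{eq:H1}. On the other hand $k-j\leq C(R+|\theta_j|)^d$. Since $q-1>d$, for large $\rho$ this gives $f'(\theta_j)/\hbar\geq v+k-j$.

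We apply Lemma \ref{lma:compare} to these two lists of exponents, with the zeros $\xi_1,\ldots,\xi_{k-1}$. For the exponents $v,v+1,\ldots,v+k-1$ the function with these zeros is, up to sign, $e^{vx}\omega(x)$, where
$$
\omega(x)=\prod_{j<k}\big(1-e^{x-\xi_j}\big).
$$
So there is a positive non-decreasing $\sigma$ with $\sigma e^{vx}\omega\in\G_M$. By Lemma \ref{lma:mop}, $\int\sigma\,\Pi\,\omega\,e^\phi dx=0$. The product $\Pi\omega$ does not change sign on $(\xi_k,\infty)$. Comparing $\sigma$ with $\sigma(\xi_k)$ on either side of $\xi_k$, we obtain
\begin{equation}
\label{eq:balance}
\int_{x_0}^y|\Pi\omega|e^\phi dx\leq\int_{-\infty}^{\xi_k}|\Pi\omega|e^\phi dx.
\end{equation}
On the right $|\omega|\leq1$. By \eqref{eq:Pi}, \eqref{eq:phi} and $m+1<q$, the right-hand side is at most $e^{\phi(x_0)-cR^q}$.

On the left $\phi\geq\phi(x_0)$, and we estimate the mean of $\log|\Pi\omega|$ over $[x_0,y]$. This interval has length $R/8$ and lies in $[-2R,2R]$. At most $CR^d$ zeros satisfy $|\xi_j|\leq4R$. For each of them, the means of $\log^+(4R/|\xi_j-x|)$ and of $\log^+(1/|1-e^{x-\xi_j}|)$ are bounded by a constant. By \eqref{eq:weier}, the mean of $\log|\Pi|$ is therefore at least $-CR^{m+1}$. The remaining factors of $\omega$ have $\xi_j>4R$, and their logarithms sum to at least $-C\sum_{\xi_j>4R}e^{-\xi_j/2}\geq-C$.

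By Jensen's inequality the left-hand side of \eqref{eq:balance} is at least $e^{\phi(x_0)-CR^{m+1}}$. This is a contradiction for large $\rho$.
\end{proof}

We fix such a $\rho$, with $\rho\geq4$.

\begin{prop}
\label{prop:fixed}
For all $N$ and all $\hbar\leq\hbar_0$, the system \eqref{eq:fixed} has a solution $s$.
\end{prop}
\begin{proof}
Fix $N$. Let $\mathcal C$ be the open box of all $\xi$ with $|\xi_j-\theta_j|<|\theta_j|/2$, and put $\tau(\xi)=(\sum_j\xi_j^{-a})_{a\leq m}$. Let $\mathcal B\subset\R^m$ be an open ball around $0$ containing $\tau(\overline{\mathcal C})$. The zeros $\xi(s,\hbar)$ depend continuously on $(s,\hbar)$.

By \eqref{eq:H2} and \eqref{eq:bregman}, the action on the modes $\theta_j$ has its unique minimum at $A=0$. By Laplace's method, $\xi(s,\hbar)\to\theta$ as $\hbar\to0$, uniformly for $s\in\overline{\mathcal B}$. For a given small $\hbar_1$, consider the map $s-\tau(\xi(s,\hbar))$ on
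$$
\Omega=\{(s,\hbar)\in\mathcal B\times[\hbar_1,\hbar_0]:\xi(s,\hbar)\in\mathcal C\}.
$$
It has no zero on the relative boundary of $\Omega$, by the choice of $\mathcal B$ and by Lemma \ref{lma:apriori}. So its Brouwer degree on the slice at $\hbar$ does not depend on $\hbar$. At $\hbar_1$ the slice is all of $\mathcal B$, and $\tau\circ\xi$ maps its closure into $\mathcal B$. The degree is therefore $1$, and every slice contains a zero.
\end{proof}

\subsection{Removal of the cutoff}
We regard the $\mu_N$ as measures on the space of infinite hermitian matrices, with the product topology. We will twice use that any real multiple $\Psi$ of a Laplace transform of a probability measure satisfies
\begin{equation}
\label{eq:CS}
\Psi(J)^2\leq\Psi(0)\Psi(2J).
\end{equation}

\begin{thm}
\label{thm:tight}
Suppose Assumption \ref{ass:growth} holds, and let the counterterms \eqref{eq:ct} be given by Proposition \ref{prop:fixed}.
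\begin{enumerate}
\item For each $\hbar$, each $n$ and each $J\in H_n$, we have $\sup_N\int e^{\tr JA}d\mu_N<\infty$. Consequently every sequence of cutoffs has a subsequence along which $\mu_N$ converges weakly, together with all its moments.
\item Under any limit point $\mu^\hbar$, no diagonal entry $A_{kk}$ is Gaussian or constant.
\item If $f''>0$ on $\R$, then any choice of limit points satisfies, as $\hbar\to0$,
$$
\int A_{kk}\,d\mu^\hbar\to0,\qquad\frac1\hbar\int|A_{kl}|^2d\mu^\hbar\to\frac1{f'[\lambda_k,\lambda_l]}\quad(\lambda_k\neq\lambda_l).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $M_k=\{e_l/\hbar:l\leq N,\ l\neq k\}$. It arises from $M$ by adding a bounded number of elements and removing at most one. Consider the entire function
$$
\Pi_{k,N}=\frac{|P_M(i)|}{|P_{M_k}(i)|}\,\frac{P_{M_k}}{P_M}\,\Pi,
$$
which is a real multiple of $P_{M_k}we^{f/\hbar}$. By Lemma \ref{lma:mop} and \eqref{eq:Pi},
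$$
\log|\Pi_{k,N}(z)|\leq C|z|^{m+1}+C\log\frac{2(1+|z|^2)}{|\mathrm{Im}\,z|}.
$$
Averaging this subharmonic function over unit discs gives $\log|\Pi_{k,N}(z)|\leq C(1+|z|)^{m+1}$. Also $|\Pi_{k,N}(i)|=|\Pi(i)|\geq c$, because $|\xi_j|\geq2$. By Montel's theorem, all $\Pi_{k,N}$ lie in a compact family $\F$ of non-zero entire functions with this growth bound. The family does not depend on $k$, $N$ or $\hbar$.

Let $\Theta_{k,N}(u)=\prod_{l\leq N,\,l\neq k}(1-u/e_l)$, where a factor with $e_l=0$ is replaced by $u$. These polynomials converge locally uniformly to a non-zero entire function $\Theta_k$ of order at most one. By \eqref{eq:addone},
\begin{equation}
\label{eq:Psi}
\Psi_N(u):=\frac1{\Theta_{k,N}(u)}\int_\R\Pi_{k,N}(x)\,e^{(ux-f(x))/\hbar}dx
\end{equation}
is a real multiple of the entire function $\int e^{(u-e_k)X_{kk}/\hbar}d\mu_N$.

(1) Fix $\hbar$, and pass to a subsequence along which $\Pi_{k,N}\to\Pi_k\in\F$. Then $\Psi_N$ converges locally uniformly away from the zeros of $\Theta_k$, and hence everywhere by the maximum principle. The limit $\Psi$ is not identically zero, since the Laplace transform is injective. By \eqref{eq:CS}, centred at $e_k$, we get $\Psi(e_k)\neq0$. So $\Psi_N(u)/\Psi_N(e_k)$ converges. As every subsequence has such a further subsequence, all exponential moments of $X_{kk}$ are bounded in $N$.

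H\"older's inequality extends this to diagonal $J$. By invariance, $\int e^{\tr JX/\hbar}d\mu_N$ depends only on the spectrum of $E_n+J$, which gives the bound for every $J\in H_n$. Tightness and uniform integrability of the moments follow.

(2) Suppose $X_{kk}$ is Gaussian or constant, so that $\Psi(u)=\gamma e^{\alpha u^2+\alpha'u}$ with real constants and $\gamma\neq0$. The product $\Psi\Theta_k=\int\Pi_ke^{(ux-f)/\hbar}dx$ has order at most $q/(q-1)<2$. Hence $\Psi$ has order less than two, and $\alpha=0$. Then $|\Psi\Theta_k|\geq|\gamma|$ on the imaginary axis, outside the unit disc. This contradicts the Riemann--Lebesgue lemma.

(3) Write $\Pi_k^\hbar$ and $\Psi^\hbar$ for the functions associated with $\mu^\hbar$. Along a subsequence of any sequence $\hbar\to0$, the $\Pi_k^\hbar$ converge to some $\Pi^0\in\F$. Let $f^*$ be the Legendre transform of $f$. By Laplace's method in \eqref{eq:Psi}, $\hbar\log|\Psi^\hbar(u)|\to f^*(u)$ whenever $u=f'(x)$ and $\Pi^0(x)\Theta_k(u)\neq0$. These functions of $u$ are convex, they converge on a dense set, and $f^*$ is differentiable. So their derivatives converge too. At $u=e_k$ this says $\int X_{kk}\,d\mu^\hbar\to\lambda_k$. The second limit now follows from \eqref{eq:ward1}.
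\end{proof}

\begin{ex}
If $d$ is an even integer, the theorem applies to every polynomial $f$ of even degree greater than $d$ with positive leading coefficient. For $f=\cosh$, both this theorem and Theorem \ref{thm:conv} below apply to every finitely summable spectral triple.
\end{ex}

\subsection{Random spectral triples}
Now fix $\hbar>0$ and assume $q>5d$. Take the counterterms \eqref{eq:ct} with the one-loop coefficients
\begin{equation}
\label{eq:explicit}
s_a=\sum_{l\leq N,\ \lambda_l\neq0}\lambda_l^{-a}.
\end{equation}
We use Corollary \ref{corl:blocks} for the shells of Lemma \ref{lma:shells}, with $\rho\geq r$ large. By \eqref{eq:H1} it applies, and $\langle I_N\rangle>0$. For $b\geq1$ put $\Sigma_b=S_{[b]}/(\hbar R_b^{2d})$.

\begin{lma}
\label{lma:conc}
For $b\geq1$ and $0\leq t\leq1$ we have $\langle e^{t\Sigma_b}\rangle\leq e^{Ct}$, with $C$ independent of $b$ and $\rho$.
\end{lma}
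\begin{proof}
Write $S=S_{[b]}$. In the notation of \eqref{eq:bregman},
$$
\frac d{dt}S[tA]\Big|_{t=1}=\tr\big(f'(X)-E_{[b]}\big)A=\sum_{i,k}p_{ik}\big(\beta(x_i,\lambda_k)+\beta(\lambda_k,x_i)\big)\geq S[A].
$$
Thus $S[tA]/t$ is non-decreasing, and $S[(1-\epsilon)A]\leq(1-\epsilon)S[A]$ for $0\leq\epsilon<1$. Rescaling $A$ gives $\langle e^{\epsilon S/\hbar}\rangle\leq(1-\epsilon)^{-n_b^2}$. Take $\epsilon=tR_b^{-2d}$.
\end{proof}

\begin{lma}
\label{lma:I}
There are constants $C_\rho$ and $C$, the latter independent of $\rho$, with the following property. Put
$$
\Phi_0=C_\rho\big(\|A_{[0]}\|+\|A_{[0]}\|^{m+1}\big),\qquad\Phi_b=\epsilon_b(1+\Sigma_b),\qquad\epsilon_b=CR_b^{(5d-q)/2}\log R_b
$$
for $b\geq1$, and $\Phi=\sum_{b\geq0}\Phi_b$. Then $|I_N-1|\leq e^\Phi-1$. Moreover, for each $b$ there is a function $I^{[b]}$ of the first $b+1$ shells, independent of $N$, such that for large $N$
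$$
|I_N-I^{[b]}|\leq Ce^\Phi\sum_{b'}\min\big(1,2^{(b'-b)(m+1-d)}\big)\Phi_{b'}.
$$
\end{lma}
\begin{proof}
Label the eigenvalues of $X_{[b]}$ as $x_i=\lambda_i+\delta_i$, $i\in[b]$, and put $\eta_i=|\delta_i|/R_b$. On $[0]$ choose the labelling so that $|\delta_i|\leq\|A_{[0]}\|$. For $b\geq1$, Birkhoff's theorem and \eqref{eq:bregman} give a labelling with $\sum_i\beta(x_i,\lambda_i)\leq S_{[b]}$. By \eqref{eq:H2} it satisfies
\begin{equation}
\label{eq:eta}
\sum_{i\in[b]}(\eta_i^2+\eta_i^q)\leq CR_b^{2d-q}\Sigma_b.
\end{equation}
We write $I_N$ as a product of three kinds of factors $z$, and bound each in the form $|z-1|\leq e^{\phi}-1$. Such bounds multiply: $|\prod z-1|\leq e^{\sum\phi}-1$.

\emph{Adjacent shells.} For $i\in[b]$ and $j\in[b+1]$, take $z=(x_j-x_i)/(\lambda_j-\lambda_i)$ and $\phi=(|\delta_i|+|\delta_j|)/|\lambda_j-\lambda_i|$. By Lemma \ref{lma:shells}, the sum of $|\lambda_j-\lambda_i|^{-1}$ over either index is at most $CR_b^{d-1}\log R_b$.

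\emph{Distant shells.} For $i\in[b]$ and $j\in[b']$ with $b'\geq b+2$, put $\zeta=x_i/\lambda_j$ and $\zeta_0=\lambda_i/\lambda_j$, so that $|\zeta_0|\leq3/4$. We include the matching part of the counterterm and take
$$
z=\frac{x_j-x_i}{\lambda_j-\lambda_i}\,e^{T(\zeta)-T(\zeta_0)}=\frac{\E(\zeta)+e^{T(\zeta)}\delta_j/\lambda_j}{\E(\zeta_0)}.
$$
Let $\tau=|\zeta-\zeta_0|(|\zeta_0|+|\zeta-\zeta_0|)^m$. On the segment from $\zeta_0$ to $\zeta$ we have $e^T\leq Ce^{C\tau}$, and $\E'(\zeta)=-\zeta^me^{T(\zeta)}$. Hence $|z-1|\leq C(\tau+|\delta_j/\lambda_j|)e^{C\tau}$, and we may take
$$
\phi=C\eta_i(1+\eta_i)^m\big(R_b/|\lambda_j|\big)^{m+1}+C\eta_j.
$$
For $b''\geq b$, the first term summed over $|\lambda_j|>R_{b''}$ is at most $C\eta_i(1+\eta_i)^mR_b^d(R_b/R_{b''})^{m+1-d}$. The second term summed over $i$ is at most $CR_{b'}^d\eta_j$.

\emph{The remaining counterterms.} For $i\in[b]$, take $z=\exp\sum_l(T(x_i/\lambda_l)-T(\lambda_i/\lambda_l))$, the sum being over $l\leq N$ with $0<|\lambda_l|<R_{b+1}$. For $a\leq m$ we have $\sum_l|\lambda_l|^{-a}\leq CR_b^{d-a}\log R_b$. So we may take $\phi=C\eta_i(1+\eta_i)^mR_b^d\log R_b$.

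Altogether, the terms in $\sum\phi$ that involve the $\delta_i$ of one shell $[b]$ add up to at most
$$
CR_b^d\log R_b\sum_{i\in[b]}(\eta_i+\eta_i^{m+1}).
$$
For $b=0$ this is at most $\Phi_0$. For $b\geq1$, \eqref{eq:eta} gives $\sum\eta_i\leq CR_b^{(3d-q)/2}\Sigma_b^{1/2}$ and $\sum\eta_i^{m+1}\leq CR_b^{2d-q}\Sigma_b$, so it is at most $\Phi_b$. This proves the first claim.

Let $I^{[b]}$ be the product of the factors whose indices $i,j$ lie in the first $b+1$ shells. If $\phi'$ is the sum of the $\phi$ of all other factors, then $|I_N-I^{[b]}|\leq\phi'e^\Phi$. A shell $[b']$ with $b'<b$ enters $\phi'$ only through distant pairs with $|\lambda_j|>R_b$, and the estimate above gives the second claim.
\end{proof}

\begin{thm}
\label{thm:conv}
Suppose Assumption \ref{ass:growth} holds with $q>5d$, and let $\hbar>0$. With the counterterms \eqref{eq:explicit}, the measures $\mu_N$ converge weakly on the space of self-adjoint Hilbert--Schmidt operators, and all moments of the matrix entries converge. The limit $\mu$ is non-Gaussian. For $\mu$-almost every $A$, the triple $(\A,\H,D+A)$ is a finitely summable spectral triple.
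\end{thm}
\begin{proof}
\emph{Matrix entries.} Since $q>5d$, the sum $\sum_b\epsilon_b$ tends to zero as $\rho\to\infty$. By Lemma \ref{lma:conc} and independence, for large $\rho$,
$$
\Big\langle\exp\Big(t\sum_{b\geq1}\Phi_b\Big)\Big\rangle\leq(5/4)^t\quad(0\leq t\leq4),\qquad\langle\Phi_b^2\rangle\leq C\epsilon_b^2\quad(b\geq1).
$$
The variable $\Phi_0$ has all exponential moments, because $m+1<q$. Let $F_N(A_{[0]})$ be the expectation of $I_N$ over the shells $b\geq1$. Lemma \ref{lma:I} gives $|F_N-1|\leq\frac54e^{\Phi_0}-1$. Its second estimate, with the Cauchy--Schwarz inequality, shows that $F_N$ converges pointwise to a function $F$. We have $F\geq1/2$ near $A_{[0]}=0$.

For small $J$ supported in $[0]$, formula \eqref{eq:blocks} and dominated convergence give
$$
\langle I_N\rangle\int e^{\tr JA/\hbar}d\mu_N=Q_N(J)\langle F_Ne^{\tr JA/\hbar}\rangle\longrightarrow Q(J)\langle Fe^{\tr JA/\hbar}\rangle.
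$$
Here $Q=\lim Q_N$ exists and has no zeros near $0$, since $\sum_{e_l\neq0}|e_l|^{-1}<\infty$. The last factor is entire in $J$ and not identically zero. By \eqref{eq:CS}, $\lim\langle I_N\rangle>0$. Hence the Laplace transform of $A_{[0]}$ under $\mu_N$ converges near $J=0$. Since $\rho$ can be taken arbitrarily large, all finite-dimensional distributions converge, together with their moments.

\emph{Hilbert--Schmidt norm.} Fix $\rho$ and let $b\geq1$. By \eqref{eq:H1} and Lemma \ref{lma:shells},
$$
\kappa_b:=\sum_{l\leq N,\ l\notin[b]}\|(e_l-E_{[b]})^{-1}\|\leq CR_b^{d+1-q}\log R_b.
$$
Let $J$ run through the standard orthonormal basis of the hermitian matrices on $[b]$. Each such $J$ has rank at most two, so the first two derivatives of $Q_N(tJ)$ at $t=0$ are $O(\kappa_b)$ and $O(\kappa_b^2)$. Differentiate \eqref{eq:blocks} twice and sum over $J$. This gives
$$
\int\|A_{[b]}\|_2^2\,d\mu_N\leq C\big\langle|I_N|\big(\|A_{[b]}\|_2^2+n_b^2\kappa_b^2\big)\big\rangle\leq CR_b^{2d+2-q}.
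$$
In the last step we used $\langle I_N^2\rangle\leq C$, Lemma \ref{lma:conc}, and the bound $\|A_{[b]}\|_2^2\leq CR_b^{2d+2-q}\Sigma_b$ from \eqref{eq:H2} and \eqref{eq:bregman}.

In particular $|\int A_{kk}\,d\mu_N|\leq C$ for all $k$ and $N$. For $l\in[b]$ and $k\in[<b]$, the Ward identity \eqref{eq:ward1} and \eqref{eq:H1} then yield
$$
\int|A_{kl}|^2d\mu_N\leq CR_b^{2-q}\big(1+|\lambda_k-\lambda_l|^{-1}\big)\leq CR_b^{d+1-q}.
$$
There are at most $CR_b^{2d}$ such pairs. Both $R_b^{2d+2-q}$ and $R_b^{3d+1-q}$ are summable in $b$. So $\int\|A-A_{[\leq b]}\|_2^2\,d\mu_N\to0$ as $b\to\infty$, uniformly in $N$. Together with the first part, this proves weak convergence on the Hilbert--Schmidt operators. A bounded self-adjoint perturbation of $D$ preserves finite summability and the boundedness of the commutators with $\A$.

\emph{Non-Gaussianity.} The Ward identities pass to the limit. Fix $j$. For large $k$ the right-hand side of \eqref{eq:ward1}, applied to the pair $(k,j)$, is non-zero, so $\int|A_{jk}|^2d\mu>0$. On the other hand $\int|A_{jl}|^2d\mu\to0$ as $l\to\infty$. By \eqref{eq:ward2}, $\int A_{kl}A_{lj}A_{jk}\,d\mu\neq0$ for large $l$. The off-diagonal entries have mean zero, by invariance under diagonal unitaries. For a Gaussian measure this third moment would therefore vanish.
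\end{proof}

\section{Outlook}

The one-loop correction $\frac12\sum_{k,l}\log f'[\lambda_k,\lambda_l]$ calls for counterterms of degree up to $d$. This suggests that the non-perturbative construction should extend to all $q>d$, at the price of an additive renormalization of the field. We have not proved this for $d<q\leq d+1$. For $d+1<q\leq5d$ we have proved existence of limit points, but not their uniqueness. We have also not related the measures to the full perturbation series, for instance by Borel summation.

As in \cite{NS22,HNR25}, the integration runs over all hermitian matrices, and the resulting unitary invariance is essential to our proofs. Integration over the gauge fields in $\Omega^1_D(\A)$ alone, as the Standard Model would require, is a separate problem. Within the matrix model, Theorem \ref{thm:nogo} shows that products of spectral actions appear from two loops on. It would be useful to know what this product structure means for the cyclic cocycles that organize the one-loop theory.

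\appendix

\section{A formula by Harish-Chandra}

Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The formula of \cite{HC57,IZ80} states that, for diagonal matrices $u$ and $x$ with distinct entries,
$$
\int_{U(n)}e^{\tr(u\,gxg^*)}dg=\Big(\prod_{j=1}^{n-1}j!\Big)\frac{\det(e^{u_ix_j})}{\Delta(u)\Delta(x)}.
$$

\begin{proof}[Proof of Proposition \ref{prop:descent}]
By continuity we may assume that $z\neq0$ and that $M$ has distinct eigenvalues $u_i$. Use Weyl's integration formula, which has Jacobian $\Delta(x)^2$, insert the formula above, and expand the determinant. Since $\Phi(x)\Delta(x)$ is antisymmetric, all terms contribute equally, and
$$
\Delta(zu)\int_{H_n}\Phi(X)e^{z\tr MX}dX=\kappa_n\int_{\R^n}\Phi(x)\Delta(x)e^{z\sum_iu_ix_i}dx
$$
with $\kappa_n>0$. Group the variables according to the blocks, so that
$$
\Delta(x)=\prod_b\Delta(x_b)\prod_{b<b'}\Res(x_b,x_{b'}),
$$
and likewise for $\Delta(zu)$. The function $\Phi\prod_{b<b'}\Res$ is symmetric in the variables of each block. We may therefore apply the preceding identity backwards, one block at a time. Dividing by $\prod_b\Delta(zu_b)$ gives the claim.
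\end{proof}

\end{document}
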